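\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\bD}{\mathbb D}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\cF}{\mathcal F}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\xrightarrow{\mathbb P}}
\newcommand{\Ln}[1]{\|#1\|_{L^2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
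\DeclareMathOperator{\Prox}{Prox}

\title{Precise Asymptotics of Synthetic-Data Regularization\\ under Finite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Synthetic-data Regularized Estimator (SRE) maximizes a weighted logistic likelihood of observed and auxiliary data. Li and Huang characterized it when the sample sizes are proportional to the dimension. They assumed Gaussian covariates, a non-separable auxiliary sample, and solvability of a system of equations, and they conjectured that independent covariates with four moments would suffice. We prove that two moments suffice, and we remove the other two hypotheses. For arbitrary signals of bounded norm, we locate the sharp threshold for existence of the SRE. Throughout the existence region, we prove a central limit theorem for individual coordinates and couple the whole estimator to a Gaussian vector in Euclidean norm. The Gaussian formulas hold when no non-Gaussian covariate carries a non-vanishing part of the signal, and they can fail otherwise. The unpenalized maximum likelihood estimator is a special case, so the Cand\`es--Sur phase transition and the Sur--Cand\`es limit laws are universal under finite variance. We also obtain tests and confidence intervals that are computable from the data and provably valid.
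\end{abstract}

\noindent\textbf{Keywords:} synthetic data; logistic regression; exact asymptotics; universality; phase transition; heavy tails.

\section{Introduction}

Classical likelihood theory for logistic regression breaks down when the number of covariates $p$ is proportional to the sample size $n$. The maximum likelihood estimator (MLE) exists only on one side of a phase transition \citep{CS20}. Where it exists, it is biased and more variable than the Fisher information predicts \citep{SC19,ZSC22}. Precise asymptotic formulas correct these effects, but they were derived for Gaussian covariates, whereas covariates in applications are often discrete, skewed, or heavy-tailed.

\subsection{Synthetic-data regularization and its Gaussian theory}

Building on catalytic priors \citep{HSRK20}, \citet{LH} regularize the likelihood by adding $M$ synthetic or auxiliary observations of total weight $\tau$. Their main results (Theorems 5 and 6) describe the resulting SRE when $n$, $M$ and $\tau$ are proportional to $p$. The estimator behaves like a linear combination of the target and auxiliary coefficient vectors plus isotropic Gaussian noise, both for individual coordinates and for their empirical distribution.

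These theorems have three restrictive hypotheses. The covariates are Gaussian, the auxiliary sample alone lies in the region where its MLE exists, and the limiting system of equations is assumed to have a solution. On the basis of simulations, Li and Huang conjecture that Gaussianity can be replaced by independence and a finite fourth moment. They also ask for a theoretical guarantee for estimating the signal strength.

\subsection{Connections to existing results}

\paragraph{Universality for logistic regression}
\citet{MS22} and \citet{MHA25} prove universality of training and test errors under sub-Gaussian and delocalization hypotheses. \citet{Han24} proves universality of coordinate averages for regularized logistic estimators with light-tailed designs; his entrywise universality for minimizers concerns the squared loss. For the unpenalized fit, \citet{PL26} allow a fixed number of sub-Gaussian covariates together with independent null covariates, and they study existence, fitted scores and prediction error. We allow the signal to spread over all covariates, assume no moment beyond the second, and treat individual coefficients.

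\paragraph{Non-Gaussian deterministic equivalents}
\citet{YLTL26} and \citet{ZLTL26} describe penalized estimators by fixed-point equations that retain the true law of a data point. Our system \eqref{eq:sys} is an unpenalized, weighted form of those equations. \citet{Lou26} proves a central limit theorem for projections of estimators with a quadratic penalty. These works allow dependent coordinates, which we do not. They require a penalty and concentration hypotheses, such as a Poincar\'e inequality, that exclude heavy tails.

\paragraph{Solvability of the limiting equations}
For Gaussian single-index models, \citet{KB25} show that the equations are solvable exactly in the existence region. We borrow their device of a convex program over random variables and add estimates that are uniform in the dimension.

\subsection{Contributions, organization, and notation}

For independent standardized covariates with uniformly integrable squares, we prove the following.
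\begin{enumerate}
\item One explicit threshold governs both the existence of the SRE and the solvability of its equations (Theorem~\ref{thm:exist}).
\item Throughout the existence region and for arbitrary bounded signals, small coordinates obey a central limit theorem, and the whole estimator is within $o_{\PP}(1)$ of a Gaussian vector (Theorem~\ref{thm:main}).
\item For delocalized signals, the threshold and the limit laws are the Gaussian ones (Theorem~\ref{thm:univ}). This proves the conjecture of Li and Huang with two moments in place of four. Some condition on the signal is necessary (Remark~\ref{rem:sharp}).
\item The quantities needed for inference, including the signal strength, can be estimated consistently (Corollary~\ref{cor:inf}).
\end{enumerate}

Section~\ref{sec:model} defines the estimator, Section~\ref{sec:char} states the main results, Section~\ref{sec:inf} treats inference, and Section~\ref{sec:disc} discusses what remains open. All proofs are in Appendix~\ref{app}.

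We write $\|\cdot\|$ for the Euclidean norm, $\Ln{\cdot}$ for the $L^2$ norm of a random variable, $t_\pm=\max(\pm t,0)$, and $\rightsquigarrow$ for weak convergence. The variables $Z,Z_1,Z_2,Z_3$ are independent $N(0,1)$. We put $\rho(t)=\log(1+e^t)$, $\ell(t)=\rho(-t)$, and $\Prox_f(u)=\arg\min_t\{f(t)+(t-u)^2/2\}$. ``With high probability'' (w.h.p.) means with probability tending to one.

\section{Synthetic-data regularization in logistic regression}\label{sec:model}

We pool the two samples into $N=n+M$ independent pairs $(x_i,y_i)\in\R^p\times\{\pm1\}$, with
\[
\PP(y_i=y\mid x_i)=\rho'(y\,x_i^\top b_i),\qquad
(b_i,w_i)=\begin{cases}(\beta_0,\,1),& i\le n,\\ (\beta_s,\,\tau/M),& i>n.\end{cases}
\]
The deterministic vectors $\beta_0$ and $\beta_s$ are the target and auxiliary coefficients. With $a_i=y_ix_i$, the SRE $\hb$ minimizes
\[
L(\beta)=\sum_{i=1}^N w_i\,\ell(a_i^\top\beta).
\]
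We say that it exists if the minimizer exists and is unique, and we set $\hb=0$ otherwise. Noninformative synthetic data correspond to $\beta_s=0$. The choice $\beta_s=\beta_0$, $\tau=M$ gives the ordinary MLE based on $N$ observations.

\begin{condition}[Scaling]\label{c:scale}
As $n\to\infty$, we have $n/p\to\delta$, $M/n\to m$ and $\tau/n\to\tau_0$, with limits in $(0,\infty)$. The norms $\|\beta_0\|$ and $\|\beta_s\|$ are bounded.
\end{condition}

\begin{condition}[Design]\label{c:design}
The entries $x_{ij}$ are independent, with mean zero and variance one, and
\[
\lim_{K\to\infty}\ \sup_{n,i,j}\ \E\big[x_{ij}^2\mathbf 1\{|x_{ij}|>K\}\big]=0 .
\]
\end{condition}

If the entries are drawn from one fixed law, or from finitely many, Condition~\ref{c:design} asks only for standardization. In particular, the observed and synthetic covariates may have different laws.

\section{Characterization in the linear asymptotic regime}\label{sec:char}

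Informally, we show that
\[
\hb\approx\mu+p^{-1/2}\sigma\bZ,\qquad \bZ\sim N(0,I_p),
\]
where $\mu$ and $\sigma$ are deterministic. We first treat arbitrary signals and then identify when $\mu$ and $\sigma$ take their Gaussian values.

\subsection{The phase transition}

Let $I$ be uniform on $\{1,\dots,N\}$. Let $(A,w,b)$ be a copy of $(a_I,w_I,b_I)$ that is independent of the data and of $Z$. Define
\begin{equation}\label{eq:h}
\phi=\frac pN,\qquad h=\min_{\mu\in\R^p}\E\,(Z+A^\top\mu)_-^2 .
\end{equation}
For $\mu\in\R^p$ and $\sigma,\gamma\ge0$, put
\begin{equation}\label{eq:defs}
W=A^\top\mu+\sigma Z,\qquad T=\Prox_{\gamma w\ell}(W),\qquad \psi=-w\ell'(T),\qquad D=w\ell''(T).
\end{equation}
Our system of equations, in the unknowns $(\mu,\sigma,\gamma)\in\R^p\times(0,\infty)^2$, is
\begin{equation}\label{eq:sys}
\E[\psi A]=0,\qquad \gamma^2\,\E\psi^2=\phi\sigma^2,\qquad \E\Big[\frac{\gamma D}{1+\gamma D}\Big]=\phi .
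\end{equation}
All these objects depend on $n$.

\begin{theorem}\label{thm:exist}
Under Conditions~\ref{c:scale} and~\ref{c:design}, the following statements hold.
\begin{enumerate}
\item[(1)] For each $n$, the system \eqref{eq:sys} has a solution if and only if $h>\phi$. The solution is unique.
\item[(2)] If $\liminf(h-\phi)>0$, the SRE exists w.h.p.
\item[(3)] If $\limsup(h-\phi)<0$, then w.h.p.\ some $\beta$ satisfies $a_i^\top\beta>0$ for all $i$, so the SRE does not exist.
\item[(4)] If $\limsup(h-\phi)\le0$, then for every $R$, w.h.p.\ $L$ has no minimizer of norm at most $R$.
\end{enumerate}
\end{theorem}

The threshold does not depend on $\tau$. Part (4) covers the critical case and shows that no limit theory with bounded parameters extends beyond the region in part (2).

\subsection{Precise asymptotics for arbitrary signals}

Given the solution of \eqref{eq:sys}, define
\begin{equation}\label{eq:c}
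c_0=\frac\gamma\phi\,\E\big[\psi\rho'(-A^\top b)\mathbf 1\{I\le n\}\big],\qquad
c_s=\frac\gamma\phi\,\E\big[\psi\rho'(-A^\top b)\mathbf 1\{I> n\}\big],
\end{equation}
and let $\bar\mu=c_0\beta_0+c_s\beta_s$.

\begin{theorem}\label{thm:main}
Suppose Conditions~\ref{c:scale} and~\ref{c:design} hold and $\liminf(h-\phi)>0$. Let $(\mu,\sigma,\gamma)$ solve \eqref{eq:sys}. Then $\|\mu\|$, $\sigma^{\pm1}$ and $\gamma^{\pm1}$ are bounded, and the following statements hold.
\begin{enumerate}
\item[(1)] For index sets $S$ of fixed size with $\sqrt p\,(\|\beta_{0,S}\|+\|\beta_{s,S}\|)=O(1)$,
\[
\frac{\sqrt p}{\sigma}\big(\hb_S-c_0\beta_{0,S}-c_s\beta_{s,S}\big)\rightsquigarrow N(0,I_{|S|}).
\]
\item[(2)] On an enlarged probability space there is $\bZ\sim N(0,I_p)$ such that
\[
\big\|\hb-\mu-p^{-1/2}\sigma\bZ\big\|\pto0 .
\]
\end{enumerate}
\end{theorem}

Part (2) is stronger than convergence of the empirical distribution of the coordinates. It determines the limit of every Lipschitz function of $\hb$, separable or not.

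\subsection{Universality}

Call column $j$ Gaussian if all $x_{ij}$, $i\le N$, are normal. Write $\beta_j^\sharp=|\beta_{0,j}|+|\beta_{s,j}|$.

\begin{condition}[Signals]\label{c:signal}
We have $\|\beta_0\|\to\kappa_1$, $\|\beta_s\|\to\kappa_2$ and $\beta_0^\top\beta_s\to\xi\kappa_1\kappa_2$, with $\kappa_1,\kappa_2\ge0$ and $\xi\in[-1,1]$. The maximum of $\beta_j^\sharp$ over the non-Gaussian columns tends to zero.
\end{condition}

The last requirement is vacuous for Gaussian designs. Index the two samples by $g\in\{0,s\}$, and set
\[
(\pi_0,\omega_0,G_0)=(1,\,1,\,\kappa_1Z_1),\qquad
(\pi_s,\omega_s,G_s)=\big(m,\ \tau_0/m,\ \kappa_2(\xi Z_1+\sqrt{1-\xi^2}\,Z_2)\big).
\]
Define the critical ratio $\delta_c$ by
\begin{equation}\label{eq:dc}
\frac1{\delta_c}=\min_{t_1,t_2\in\R}\ 2\sum_g\pi_g\,\E\big[\rho'(G_g)\,(Z_3+t_1Z_1+t_2Z_2)_-^2\big].
\end{equation}
With $\widetilde W=c_0G_0+c_sG_s+\sigma Z_3$ and $P_g=\Prox_{\gamma\omega_g\rho}(\widetilde W)$, consider the following system in $(c_0,c_s,\sigma,\gamma)\in\R^2\times(0,\infty)^2$:
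\begin{equation}\label{eq:lim}
\left\{\begin{aligned}
\sigma^2&=2\delta\sum_g\pi_g\,\E\big[\rho'(-G_g)(\widetilde W-P_g)^2\big],\\
1+m-\frac1\delta&=2\sum_g\pi_g\,\E\Big[\frac{\rho'(-G_g)}{1+\gamma\omega_g\rho''(P_g)}\Big],\\
c_g&=-2\delta\pi_g\,\E\big[\rho''(G_g)P_g\big],\qquad g\in\{0,s\}.
\end{aligned}\right.
\end{equation}
This is the four-equation system of \citet{LH} under the substitution $\alpha_1=c_0+\xi\kappa_2c_s/\kappa_1$, $\alpha_2=\sqrt{1-\xi^2}\,c_s$. For $\kappa_2=0$ it reduces to their three-equation system, with $\alpha=c_0$.

\begin{theorem}\label{thm:univ}
Under Conditions~\ref{c:scale}--\ref{c:signal}, the following statements hold.
\begin{enumerate}
\item[(1)] We have $(1+m)(h-\phi)\to\delta_c^{-1}-\delta^{-1}$. Thus w.h.p.\ the SRE exists if $\delta>\delta_c$, and does not exist if $\delta<\delta_c$.
\item[(2)] The system \eqref{eq:lim} has a solution $(c_{0*},c_{s*},\sigma_*,\gamma_*)$ if and only if $\delta>\delta_c$. The solution is unique.
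\item[(3)] If $\delta>\delta_c$, both conclusions of Theorem~\ref{thm:main} hold with $(c_0,c_s,\sigma)$ replaced by $(c_{0*},c_{s*},\sigma_*)$ and $\mu$ replaced by $\mu_*=c_{0*}\beta_0+c_{s*}\beta_s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:emp}
Suppose Conditions~\ref{c:scale}--\ref{c:signal} hold and $\delta>\delta_c$. Suppose the empirical distribution of the $\sqrt p\,\beta_{0,j}$ converges weakly to a law $\Pi$ with second moment $\kappa_1^2$. Let $\Psi:\R^2\to\R$ satisfy $|\Psi(u)-\Psi(v)|\le C(1+\|u\|+\|v\|)\|u-v\|$, or let $\Psi(u)=\mathbf 1\{|u_1|\le t\}$. Then, with $B\sim\Pi$ independent of $Z$,
\[
\frac1p\sum_{j=1}^p\Psi\big(\sqrt p\,(\hb_j-\mu_{*,j}),\sqrt p\,\beta_{0,j}\big)\pto\E\,\Psi(\sigma_*Z,B).
\]
\end{corollary}

Theorem~\ref{thm:univ} and Corollary~\ref{cor:emp} contain Theorems 5 and 6 of \citet{LH}, and they enlarge the range even for Gaussian designs. Let $h_{\rm CS}(\kappa)>0$ be the Cand\`es--Sur threshold for $p/n$ in a single sample of signal strength $\kappa$. The earlier range is $1/\delta<m\,h_{\rm CS}(\kappa_2)$. Minimizing the two terms of \eqref{eq:dc} separately gives
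\[
1/\delta_c\ge h_{\rm CS}(\kappa_1)+m\,h_{\rm CS}(\kappa_2).
\]
So the theory applies in regimes where neither sample alone admits an MLE.

\begin{remark}[The hypotheses cannot simply be dropped]\label{rem:sharp}
Consider the MLE with $\beta_0=\beta_s=\kappa e_1$. For Rademacher entries, the choice $\mu=\kappa e_1$ in \eqref{eq:h} gives $h\le\E(Z+\kappa)_-^2+(1+\kappa^2)e^{-\kappa}$. For Gaussian entries, $h\ge\frac12\PP(A_1<0)\ge c/\kappa$ when $\kappa\ge1$. For large $\kappa$ and $\phi$ between these bounds, the Gaussian theory predicts existence, yet the Rademacher data are separable. So Theorem~\ref{thm:univ} needs a condition on the signal. The dependence on the direction of the signal was studied nonasymptotically by \citet{CLM24}.

Uniform integrability cannot be weakened to Lindeberg's condition. Take $\beta_0=\beta_s=0$, so that $h=1/2$. Let each entry equal $\pm q^{-1/2}$ with probability $q/2$ each and $0$ otherwise, where $q=(\log p)/(2N)$. These entries are $o(\sqrt N)$. However, w.h.p.\ some column vanishes, so the SRE exists for no value of $\phi$.
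\end{remark}

\begin{remark}[Covariance and intercept]\label{rem:cov}
If the covariates are $\Sigma^{1/2}x_i$, then $\Sigma^{1/2}\hb$ is the SRE for covariates $x_i$ and signals $\Sigma^{1/2}\beta_0$, $\Sigma^{1/2}\beta_s$. When these signals satisfy Condition~\ref{c:signal} and $\delta>\delta_c$, we get $\|\Sigma^{1/2}(\hb-\mu_*)-p^{-1/2}\sigma_*\bZ\|\pto0$.

Theorems~\ref{thm:exist} and~\ref{thm:main} also cover an intercept when the other covariates are symmetric. Multiplying each pair $(x_i,y_i)$ by an independent sign leaves $L$ unchanged and turns the intercept into a Rademacher column.
\end{remark}

\subsection{Brief road-map of the proof}

Under Condition~\ref{c:design}, the operator norm of the design need not be $O(\sqrt N)$, and its rows need not have comparable lengths. We therefore avoid Gaussian comparison and operator-norm bounds on the design.

\textbf{First step: leaving out an observation.} We add a ridge penalty and follow the leave-one-out method of \citet{EK18} and \citet{SC19}. A convexity bound (Lemma~\ref{lem:newton}) controls the Newton approximation through the $\ell_4$ norm of the change in fitted values, which is small under two moments.

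\textbf{Second step: removing the penalty.} When $h>\phi$, a lower bound on the Hessian lets the penalty tend to zero. When $h<\phi$, the penalized fit nearly separates the data. Because the kernel of the transposed design contains only spread vectors, near separation implies exact separation.

\textbf{Third step: leaving out a covariate.} Setting a few small coefficients to zero is a contiguous change of the model. In the new model those columns are independent of the remaining data, which gives the central limit theorem.

\textbf{Fourth step: coupling.} After a little Gaussian noise is added, the other coordinates of $\hb$ carry no information about coordinate $j$. A sequential quantile transform then produces $\bZ$.

\section{Statistical inference based on precise asymptotics}\label{sec:inf}

Put $\widehat\psi_i=-w_i\ell'(a_i^\top\hb)$, and define
\[
\hg=\tr\big\{\nabla^2L(\hb)^{-1}\big\},\qquad \widehat\sigma=p^{-1/2}\,\hg\,\|\widehat\psi\| .
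\]
Adjustments of this type are due to \citet{Bel25} for Gaussian designs. For the signal strength we use a moment estimator in the manner of \citet{ChLM24}. The function $k(\kappa)=\E[Z\tanh(\kappa Z/2)]$ is continuous and strictly increasing. Let $\widehat\kappa_1>0$ solve
\begin{equation}\label{eq:U}
k(\widehat\kappa_1)^2=\frac1{n(n-1)}\sum_{i\ne l\le n}a_i^\top a_l ,
\end{equation}
with $\widehat\kappa_1=1$ if there is no solution. Set $\widehat\alpha=(\|\hb\|^2-\widehat\sigma^2)_+^{1/2}/\widehat\kappa_1$.

\begin{corollary}\label{cor:inf}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(1)] If $|S|$ is fixed and $\beta_{0,S}=\beta_{s,S}=0$, then
\[
\frac{\sqrt p\,\hb_S}{\widehat\sigma}\rightsquigarrow N(0,I_{|S|}),\qquad
\frac{2\hg}{\widehat\sigma^2}\Big\{\min_{\beta_S=0}L(\beta)-L(\hb)\Big\}\rightsquigarrow\chi^2_{|S|}.
\]
\item[(2)] Suppose also that Condition~\ref{c:signal} holds with $\kappa_1>0$, and that $\beta_s=0$. Then $(\widehat\kappa_1,\widehat\alpha,\widehat\sigma)\pto(\kappa_1,c_{0*},\sigma_*)$. If $\sqrt p\,\beta_{0,j}=O(1)$, the interval with endpoints $(\hb_j\pm z\,\widehat\sigma/\sqrt p)/\widehat\alpha$ covers $\beta_{0,j}$ with probability tending to $\PP(|Z|\le z)$.
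\end{enumerate}
\end{corollary}

The tests in part (1) need no delocalization and no knowledge of the covariate laws. They extend the rescaled chi-square limit of \citet{SC19} to finite-variance designs.

\section{Discussion}\label{sec:disc}

For designs with independent entries, the precise theory of the SRE and of the MLE holds under finite variance on the whole existence region. In particular, the imperfect fit that \citet{LH} observe for $t$-distributed covariates with between two and four degrees of freedom is a finite-sample effect.

Three questions are not settled here. (1) We give no rates of convergence. (2) For a general covariance, Remark~\ref{rem:cov} gives the joint approximation but not a central limit theorem for each single coordinate. That would require a limit theorem for arbitrary linear contrasts. (3) Corollary~\ref{cor:inf} uses a different estimator of $\kappa_1$ from that of Li and Huang, and we do not prove that theirs is consistent.

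\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

Conditions~\ref{c:scale} and~\ref{c:design} are in force, and $c,C$ are positive constants that do not depend on $n$. We abbreviate ``uniformly square integrable'' to USI. Statements about a row or a column are proved along arbitrary sequences of indices, so they are uniform in the index. The matrices $\bX$ and $\bA$ have rows $x_i^\top$ and $a_i^\top$.

\subsection{Preliminaries and basic properties}

We use three standard inequalities \citep{BLM13}. The first is the bounded differences inequality. The second is the Efron--Stein inequality for a function $f$ of independent blocks: $\Var f\le\sum_i\E(f-f_i)^2$ if $f_i$ does not depend on block $i$, and $\Var f\le\sum_i\E(f-f_i')_+^2$ if $f_i'$ is obtained by resampling block $i$. The third combines symmetrization and contraction: for independent vectors $x_i$, independent signs $\epsilon_i$, and a $1$-Lipschitz $f$,
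\begin{equation}\label{eq:contr}
\E\sup_{v\in\mathcal V}\sum_i\{f(x_i^\top v)-\E f(x_i^\top v)\}\le2\,\E\sup_{v\in\mathcal V}\sum_i\epsilon_ix_i^\top v .
\end{equation}
The loss satisfies $-1<\ell'<0$, $0<\ell''\le1/4$ and $|\ell'''|\le\ell''$. Hence $\ell''(t+u)/\ell''(t)\in[e^{-|u|},e^{|u|}]$ and, as in \citet{Bach10},
\begin{equation}\label{eq:sc}
\ell(t+u)-\ell(t)-\ell'(t)u\ge\ell''(t)\,\varphi(u),\qquad \varphi(u)=e^{-|u|}-1+|u| .
\end{equation}

\begin{lemma}\label{lem:forms}
Let $\zeta\in\R^d$ have entries as in Condition~\ref{c:design}, and let $u,v,B$ be deterministic.
\begin{enumerate}
\item[(a)] The variables $v^\top\zeta$ with $\|v\|\le1$ are USI. If $\|v\|=1$, then $\PP(|v^\top\zeta|\ge1/2)\ge c$.
\item[(b)] If $B$ is symmetric, $\|B\|_{\rm op}\le C/d$ and $d\to\infty$, then $\E|\zeta^\top B\zeta-\tr B|\to0$.
\item[(c)] If $\|u\|+\|v\|\le C$, $\|v\|_\infty\to0$ and $u^\top v\to0$, then $\E e^{\mathrm i(u+v)^\top\zeta}-e^{-\|v\|^2/2}\,\E e^{\mathrm iu^\top\zeta}\to0$.
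\item[(d)] If $\|B\|_F\le C$ and the largest row norm of $B$ tends to zero, then $\|B\zeta\|_4\pto0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split each entry into its centered truncation at level $K$ and a remainder. The first part of $v^\top\zeta$ has fourth moment at most $C_K$. The second is uniformly small in $L^2$ for large $K$. For a unit $v$ and large $K$, it follows that $1\le\frac14+K^2\,\PP(|v^\top\zeta|\ge\frac12)+\frac14$.

(b) The off-diagonal part has variance at most $2\|B\|_F^2=O(1/d)$. The diagonal part obeys the weak law for uniformly integrable variables with weights $O(1/d)$.

(c) Let $J=\{j:u_j^2>\|v\|_\infty\}$. Then $\|v_J\|^2\le C\|v\|_\infty\to0$, so we may set $v_J=0$. Factor out the coordinates in $J$. On $J^c$, Lindeberg's theorem applies to both $u$ and $u+v$.

(d) We have $\E\|B\zeta\|^2\le C$. By (a),
\[
\PP(\|B\zeta\|_\infty>\eps)\le\eps^{-2}\sum_k\E\big[(B\zeta)_k^2\mathbf 1\{|(B\zeta)_k|>\eps\}\big]=o(1)\,\|B\|_F^2 .
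\]
Now use $\|B\zeta\|_4^4\le\|B\zeta\|_\infty^2\|B\zeta\|^2$.
\end{proof}

We will also apply this lemma conditionally, with hypotheses that hold in probability. Put $\chi_i=\|x_i\|^2/p$. By (b), $\max_i\E|\chi_i-1|\to0$. Hence the $\chi_i$ are uniformly integrable and $\E\max_i\chi_i=o(N)$. The same is true for the columns.

The next proof combines the small-ball method \citep{Men15} with the splitting of the sphere in \citet{RV09}.

\begin{lemma}\label{lem:geom}
The following statements hold simultaneously w.h.p.
\begin{enumerate}
\item[(a)] $\|\bX v\|_1\le CN\|v\|$ for all $v$.
\item[(b)] $\|u\|_1\ge c\sqrt N\|u\|$ whenever $\bX^\top u=0$.
\item[(c)] If $p\le N/2$, then $\nabla^2L(\beta)\succeq c_RN I$ for all $R$ and all $\|\beta\|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Gamma=\max_{\|v\|=1}\|\bX v\|_1$, attained at $v^*$. By \eqref{eq:contr}, $\E\Gamma\le N+2\sqrt{Np}$. Resampling $x_{ij}$ lowers $\Gamma$ by at most $|v_j^*||x_{ij}-x_{ij}'|$. So $\Var\Gamma\le N+\E\max_j\sum_ix_{ij}^2=o(N^2)$.

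(b) Let $\mathbb G$ be $\bX$ or $\bX^\top$, of size $k\times l$. We claim that, for some $c',r>0$, w.h.p.
\begin{equation}\label{eq:sb}
\sum_{i\le k}\min\{|(\mathbb Gv)_i|,1\}\ge c'k\qquad\text{for all unit $v$ with }\|v\|_1\le r\sqrt l .
\end{equation}
By Lemma~\ref{lem:forms}(a), we can choose $c'$ so that each term has mean at least $3c'$. The entries of $\zeta=k^{-1/2}\mathbb G^\top\epsilon$ are USI. For $v$ as in \eqref{eq:sb},
\[
\zeta^\top v\le Kr\sqrt l+\Big(\sum_j\zeta_j^2\mathbf 1\{|\zeta_j|>K\}\Big)^{1/2}.
\]
Choose $K$ large and then $r$ small. By \eqref{eq:contr}, the largest downward deviation of the sum in \eqref{eq:sb} has mean at most $c'k$. By bounded differences, it is at most $2c'k$ w.h.p. This proves \eqref{eq:sb}. Taking $\mathbb G=\bX^\top$ gives (b).

(c) We first show that w.h.p.\ every unit $v$ has $|x_i^\top v|\ge c$ for at least $cN$ rows. If $\|v\|_1\le r\sqrt p$, this follows from \eqref{eq:sb}.

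Suppose $\|v\|_1>r\sqrt p$. The coordinates larger than $p^{-1/4}$ in absolute value have $\ell_1$ norm at most $p^{1/4}$, so the others have Euclidean norm at least $r/2$. Condition on the entries at the large coordinates and apply Lindeberg's theorem to the rest. For fixed $\eps$ and large $n$, this gives $\PP(|x_i^\top v|\le2\eps)\le4\eps/r$.

With $C$ as in (a), take an $\eps/(8C)$-net of this part of the sphere, of size at most $(1+16C/\eps)^p$. The probability that some net point has $|x_i^\top v|\le2\eps$ for at least $3N/4$ rows is at most
\[
(1+16C/\eps)^{N/2}\,2^N(4\eps/r)^{3N/4},
\]
which tends to zero for small $\eps$. By (a), moving from a net point to a nearby $v$ changes at most $N/8$ of the values $x_i^\top v$ by more than $\eps$. So at least $N/8$ rows have $|x_i^\top v|>\eps$.

Finally, if $\|\beta\|\le R$, then (a) shows that at most $cN/2$ rows have $|x_i^\top\beta|>2CR/c$. On the other rows, $w_i\ell''(a_i^\top\beta)$ is bounded below.
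\end{proof}

\begin{lemma}\label{lem:newton}
Let $f(\beta)=\sum_kw_k\ell(a_k^\top\beta)+f_0(\beta)$, where the sum is over any set of rows and $f_0$ is convex and differentiable. Replace each summand by its second-order Taylor polynomial at $\beta^\circ$, and let $\widetilde\beta$ minimize the resulting function. Put $z_k=a_k^\top(\widetilde\beta-\beta^\circ)$. If $\|z\|_\infty\le1/2$, then $f(\widetilde\beta)-\inf f\le C\|z\|_4^4$.
\end{lemma}

\begin{proof}
Let $t_k=a_k^\top\widetilde\beta$. We have $\nabla f(\widetilde\beta)=\sum_kw_ke_ka_k$, where the Taylor remainders of $\ell'$ satisfy $|e_k|\le\frac12z_k^2e^{|z_k|}\ell''(t_k)\le z_k^2\ell''(t_k)$. By \eqref{eq:sc} and convexity of $f_0$, for every $v$,
\[
f(\widetilde\beta+v)-f(\widetilde\beta)\ge\sum_kw_k\ell''(t_k)\big\{\varphi(a_k^\top v)-z_k^2|a_k^\top v|\big\}.
\]
For $0\le q<1$, we have $\min_u\{\varphi(u)-q|u|\}=-q-(1-q)\log(1-q)\ge-q^2$.
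\end{proof}

For a diagonal matrix $\bD$ with entries $D_k\in[0,C]$ and for $\lambda\in[0,1]$, define
\[
H=\bA^\top\bD\bA+N\lambda I,\qquad V=\bD-\bD\bA H^{-1}\bA^\top\bD .
\]
These matrices are said to be \emph{evaluated at $\beta$} if $D_k=w_k\ell''(a_k^\top\beta)$. By Lemma~\ref{lem:geom}(a), the weights at $\beta$ and $\beta'$ satisfy $\sum_k|D_k-D_k'|\le CN\|\beta-\beta'\|$.

\begin{lemma}\label{lem:trace}
Uniformly over pairs $(\bD,\lambda)$, $(\bD',\lambda')$ with $H,H'\succeq cNI$,
\[
|\tr H^{-1}-\tr H'^{-1}|+\frac{|\tr V-\tr V'|}N\le\frac CN\sum_k|D_k-D_k'|+C|\lambda-\lambda'|+o_\PP(1).
\]
\end{lemma}

\begin{proof}
The bound $H\succeq cNI$ persists on the segment between the two pairs. The derivatives of $\tr H^{-1}$ and $\tr V/N$ in $D_k$ are $-\|H^{-1}a_k\|^2$ and $\|e_k-\bD\bA H^{-1}a_k\|^2/N$. Both are at most $C(1+\chi_k)/N$ in absolute value. The derivatives in $\lambda$ are $-N\tr H^{-2}$ and $\tr(\bD\bA H^{-2}\bA^\top\bD)$, which are bounded. Integrate, and use $N^{-1}\sum_k|\chi_k-1|\pto0$.
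\end{proof}

\subsection{The deterministic system and Theorem~\ref{thm:exist} part (1)}\label{app:det}

Nothing in this subsection uses the relation between $\phi$ and the dimension of $A$. Write $\theta=(\mu,\sigma)$ with $\sigma\ge0$. From \eqref{eq:defs} and Gaussian integration by parts,
\begin{equation}\label{eq:der}
T=W+\gamma\psi,\quad \partial_W\psi=-\frac D{1+\gamma D},\quad \partial_\gamma(\gamma\psi)=\frac\psi{1+\gamma D},\quad \E[\psi Z]=-\sigma\,\E\frac D{1+\gamma D}.
\end{equation}
As $\gamma$ increases from $0$ to $\infty$, so does $\gamma\psi$, uniformly for bounded $W$. Hence there is a unique $\gamma(\theta)$ with $\gamma\Ln\psi=\sqrt\phi\,\sigma$, and it is bounded for bounded $\theta$. For bounded $(\theta,\gamma)$, the variable $\psi$ is bounded below on $\{|W|\le K\}$. Therefore $\Ln\psi$ and $\partial_\gamma(\gamma\Ln\psi)$ are bounded below, and $\gamma(\theta)$ is Lipschitz on bounded sets. In this subsection $\gamma=\gamma(\theta)$.

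Define
\[
F(\theta)=\min\big\{\E[w\ell(W+U)]:\ \Ln U\le\sqrt\phi\,\sigma\big\},\qquad
\mathsf g(\theta)=-\big(\E[\psi A],\ \E[\psi Z]+\sqrt\phi\,\Ln\psi\big).
\]
Let $U'$ be feasible for $\theta'$, and put $T'=W'+U'$. We have $\E[\psi U']\le\sqrt\phi\,\sigma'\Ln\psi$ and $\E[\psi\cdot\gamma\psi]=\sqrt\phi\,\sigma\Ln\psi$. So \eqref{eq:sc} gives
\begin{equation}\label{eq:subg}
\E[w\ell(T')]\ge\E[w\ell(T)]+\mathsf g(\theta)^\top(\theta'-\theta)+\E[D\,\varphi(T'-T)].
\end{equation}
Thus $F(\theta)=\E[w\ell(T)]$, and $F$ is convex with the continuous subgradient $\mathsf g$, which is therefore its gradient. By \eqref{eq:der}, the system \eqref{eq:sys} is equivalent to $\sigma>0$, $\gamma=\gamma(\theta)$ and $\nabla F(\theta)=0$.

For $\lambda\in[0,1]$, let $\theta_\lambda$ be a minimizer of $F_\lambda=F+\lambda\|\theta\|^2/2$, with associated $\gamma_\lambda$ and $T_\lambda$. It exists and is unique when $\lambda>0$. At $\sigma=0$ we have $\partial_\sigma F=-\sqrt\phi\,\Ln\psi<0$. So every minimizer has $\sigma_\lambda>0$ and is a stationary point.

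We will use the bound
\begin{equation}\label{eq:two}
\PP(W\ge\|\theta\|/2)\ge c,\qquad \PP(W\le-\|\theta\|/2)\ge c .
\end{equation}
To prove it, write $A=yx$ and $W=y(x^\top\mu+\sigma Z')$, where $Z'=yZ$ is independent of $(x,y)$. Apply Lemma~\ref{lem:forms}(a) to the bracket. Outside an event of small probability, $|x^\top b|\le K$, and then $y$ takes each sign with conditional probability at least $\rho'(-K)$.

By \eqref{eq:two}, $\Ln{W_-}\ge c\|\theta\|$. Hence $c\le h\le1/2$, and the minimum in \eqref{eq:h} is attained at a bounded $\mu_\dagger$. By homogeneity, $\Ln{W_-}\ge\sqrt h\,\sigma$. Put $Q=Z+A^\top\mu_\dagger$.

\begin{proposition}\label{prop:det}
\begin{enumerate}
\item[(a)] If $h-\phi\ge\eps_0>0$, then $F$ has a unique minimizer $\theta_0$. The quantities $\|\theta_\lambda\|$, $\sigma_\lambda^{\pm1}$ and $\gamma_\lambda^{\pm1}$ are bounded uniformly in $n$ and $\lambda$. As $\lambda\downarrow0$, uniformly in $n$,
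\[
\|\theta_\lambda-\theta_0\|+|\gamma_\lambda-\gamma_0|+\E|T_\lambda-T_0|\to0 .
\]
\item[(b)] If $h\le\phi$, then \eqref{eq:sys} has no solution. If $\limsup(h-\phi)\le0$, then $\liminf_n\|\theta_\lambda\|\to\infty$ as $\lambda\downarrow0$.
\item[(c)] If $\limsup(h-\phi)<0$, then for every $\eps>0$ there are $\lambda,K>0$ such that $\E(1-T_\lambda/K)_+^2\le\eps$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\|\theta\|=1$, we have $\Ln{W_-}-\sqrt\phi\,\sigma\ge(1-\sqrt{\phi/h})\Ln{W_-}\ge2c$. As $W$ is USI, there is a constant $K$ such that $Y=\min(W_-,K)$ satisfies $\Ln Y\ge\sqrt\phi\,\sigma+c$. For every feasible $U$,
\[
K\,\E(W+U)_-\ge\E[Y(W_--|U|)]\ge\Ln Y\big(\Ln Y-\sqrt\phi\,\sigma\big)\ge c^2 .
\]
Since $\ell(t)\ge t_-$, homogeneity gives $F(\theta)\ge c\|\theta\|$ for all $\theta$. As $F_\lambda(0)\le C$, minimizers exist and are bounded, and so is $\gamma_\lambda$. Stationarity in $\sigma$ reads
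\[
\sqrt\phi\,\Ln\psi=\sigma_\lambda\Big(\lambda+\E\frac D{1+\gamma_\lambda D}\Big)\le C\sigma_\lambda .
\]
So $\sigma_\lambda\ge c$ and $\gamma_\lambda=\sqrt\phi\,\sigma_\lambda/\Ln\psi\ge c$.

Let $\theta$ minimize $F$ and let $\theta'$ minimize $F_\lambda$. By \eqref{eq:subg}, $\E[D\varphi(T'-T)]\le F(\theta')-F(\theta)\le C\lambda$. Both $T$ and $T'$ are bounded in $L^2$. Hence $\E|T'-T|\to0$ uniformly as $\lambda\downarrow0$, and $T'=T$ if $\lambda=0$. Next,
\[
T'-T-\gamma'(\psi'-\psi)=A^\top(\mu'-\mu)+(\sigma'-\sigma)Z+(\gamma'-\gamma)\psi ,
\]
and the left side is at most $C|T'-T|$ in absolute value.

Condition on $(A,w)$ with $|A^\top\mu|\le K$. As a function of $Z$, the variable $\psi$ is bounded and strictly monotone, so $1$, $Z$ and $\psi$ are linearly independent. The parameters $(A^\top\mu,w,\sigma,\gamma)$ lie in a compact set. Thus $\E_Z|t_1+t_2Z+t_3\psi|\ge c_K\|t\|_1$ for all $t\in\R^3$. For large $K$, Lemma~\ref{lem:forms}(a) gives $\PP(|A^\top\mu|\le K,\ |A^\top v|\ge1/2)\ge c$ for all unit $v$. It follows that $\|\theta'-\theta\|+|\gamma'-\gamma|\le C\,\E|T'-T|$. This proves uniqueness and convergence.

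(b) Let $\|\theta\|\le R$. By \eqref{eq:two} applied to $Q$, and the lower bound on $\psi$, we have $\E[\psi Q_+]\ge c_R$. Also $\E[\psi Q_-]\le\sqrt h\,\Ln\psi$. Therefore
\[
-\nabla F(\theta)^\top(\mu_\dagger,1)=\E[\psi Q]+\sqrt\phi\,\Ln\psi\ge c_R+(\sqrt\phi-\sqrt h)\Ln\psi .
\]
If $h\le\phi$, the gradient cannot vanish. If $\theta=\theta_\lambda$, the left side equals $\lambda\theta^\top(\mu_\dagger,1)\le CR\lambda$. When $\limsup(h-\phi)\le0$, this is impossible for small $\lambda$ and large $n$.

(c) Fix $\omega>0$ with $\sqrt\phi-\sqrt h\ge\omega$ for large $n$. For $t\ge1$, take $\theta=t(\mu_\dagger,1)$ and the feasible $U=t(Q_-+\omega)$. Then $W+U\ge\omega t$. With $\lambda=e^{-\omega t}$, we get $F_\lambda(\theta_\lambda)\le Ct^2e^{-\omega t}$.

Put $K=\omega t/2$. The last bound gives $\|\theta_\lambda\|\le CK$ and $\PP(T_\lambda\le K)\le Ct^2e^{-\omega t/2}$. Since $T_\lambda\ge W_\lambda$, we have $(1-T_\lambda/K)_+\le1+|W_\lambda|/K$, which is USI over $n$ and $t$. Let $t\to\infty$.
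\end{proof}

Parts (a) and (b) prove Theorem~\ref{thm:exist}(1) and the bounds stated in Theorem~\ref{thm:main}.

We next describe $\mu$ through an approximate integration by parts. Let $x$ be a row of $\bX$, let $\Xi=(x^\top u,x^\top v)$, and let $f:\R^2\to\R$ have bounded first and second derivatives. The variable $\Xi-x_j(u_j,v_j)$ is independent of $x_j$. Subtracting the value of $f$ at this point gives
\begin{equation}\label{eq:stein}
\E[x_jf(\Xi)]=u_jk_1+v_jk_2,\qquad k_l=\int_0^1\E\big[x_j^2\,\partial_lf\big(\Xi-tx_j(u_j,v_j)\big)\big]\,dt .
\end{equation}
If $|u_j|+|v_j|\to0$, then Condition~\ref{c:design} gives $k_l=\E\,\partial_lf(\Xi)+o(1)$. If $x_j$ is normal, the first identity holds with $k_l=\E\,\partial_lf(\Xi)$.

\begin{lemma}\label{lem:mu}
Suppose $h-\phi\ge\eps_0$, and let $(\mu,\sigma,\gamma)$ solve \eqref{eq:sys}. Then $|\mu_j|\le C\beta_j^\sharp$. If $\beta_j^\sharp\to0$, then $\mu_j-\bar\mu_j=o(\beta_j^\sharp)$. If column $j$ is Gaussian, then $\mu_j=\bar\mu_j$.
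\end{lemma}

\begin{proof}
Let $\bar\psi_i(u)$ be the mean of $\psi$ when $w=w_i$ and $W=u+\sigma Z$. Put $f_i(u,t)=\sum_{y=\pm1}y\,\rho'(yt)\,\bar\psi_i(yu)$. Then
\[
0=\E[\psi A_j]=\frac1N\sum_i\E\big[x_{ij}f_i(x_i^\top\mu,x_i^\top b_i)\big].
\]
The $f_i$ have uniformly bounded first and second derivatives. The derivative $\partial_1f_i$ is negative, and it is bounded away from zero for bounded $u$. So in \eqref{eq:stein} we have $k_1\le-c$ and $|k_2|\le C$, which proves the first claim.

By \eqref{eq:der}, \eqref{eq:sys} and the identity $\rho''(t)=\rho'(t)\rho'(-t)$,
\[
\frac1N\sum_i\E\,\partial_1f_i=-\frac\phi\gamma,\qquad
\frac1N\sum_ib_{ij}\,\E\,\partial_2f_i=\E[\psi\rho'(-A^\top b)b_j]=\frac\phi\gamma\bar\mu_j .
\]
The other two claims now follow from the remarks after \eqref{eq:stein}.
\end{proof}

\subsection{Leaving out one observation}

Let $\hb^\lambda$ minimize $L(\beta)+N\lambda\|\beta\|^2/2$.

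\begin{proposition}\label{prop:row}
Fix $\lambda\in(0,1]$. Let $(\mu,\sigma)=\theta_\lambda$ and $\gamma=\gamma_\lambda$, and evaluate $H$ and $V$ at $\hb^\lambda$. For bounded deterministic $v$, and for uniformly bounded and uniformly Lipschitz $f_i$, the following quantities tend to zero in probability:
\begin{gather}
v^\top(\hb^\lambda-\mu),\qquad \|\hb^\lambda-\mu\|-\sigma,\label{eq:R1}\\
\tr H^{-1}-\gamma,\qquad \frac{\tr V}N-\E\frac D{1+\gamma D},\label{eq:R2}\\
\frac1N\sum_if_i(a_i^\top b_i,a_i^\top\hb^\lambda)-\E f_I(A^\top b,T).\label{eq:R3}
\end{gather}
Moreover, the variables $(a_i^\top\hb^\lambda)_-$ are USI.
\end{proposition}

\begin{proof}
In this proof we drop the superscript $\lambda$, and constants may depend on $\lambda$. Let $\hb^{(i)}$ be the penalized fit without row $i$, and let $H_i$ be the Hessian of its objective at $\hb^{(i)}$. Comparison with $\beta=0$ shows that all these fits have norm at most $C$. Put
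\[
d_i=\hb-\hb^{(i)},\quad t_i=a_i^\top\hb,\quad u_i=a_i^\top\hb^{(i)},\quad \widehat\psi_i=-w_i\ell'(t_i),\quad \hg=\tr H^{-1}\le C .
\]
Write $\psi_i(\gamma,u)=-w_i\ell'(\Prox_{\gamma w_i\ell}(u))$. This function is bounded and Lipschitz.

\medskip\noindent\textbf{Step 1: expansion.}
The optimality conditions give $d_i=\widehat\psi_i\widetilde H^{-1}a_i$ for an averaged Hessian $\widetilde H\succeq N\lambda I$. Hence
\[
\|d_i\|^2\le C\chi_i/N,\qquad 0\le t_i-u_i\le C\chi_i .
\]
The $u_i$ are USI by Lemma~\ref{lem:forms}(a), and therefore so are the $(t_i)_-$.

Apply Lemma~\ref{lem:newton} at $\beta^\circ=\hb^{(i)}$, with $f_0$ equal to the penalty plus the $i$-th loss. Then
\[
\widetilde\beta=\hb^{(i)}+\psi_i(q_i,u_i)H_i^{-1}a_i,\qquad q_i=a_i^\top H_i^{-1}a_i .
\]
For $k\ne i$, the vector $H_i^{-1}a_k$ is independent of $x_i$ and has squared norm at most $C\chi_k/N$. So Lemma~\ref{lem:forms}(d) gives $\|z\|_4\pto0$. By Lemma~\ref{lem:newton} and strong convexity, $N\|\hb-\widetilde\beta\|^2\pto0$. This variable is at most $C\chi_i$, so
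\begin{equation}\label{eq:exp}
\E\big\|d_i-\psi_i(q_i,u_i)H_i^{-1}a_i\big\|^2=o(1/N).
\end{equation}
By Lemmas~\ref{lem:forms}(b) and~\ref{lem:trace}, $q_i=\hg+o_\PP(1)$. Multiplying the expansion by $a_i$ gives
\begin{equation}\label{eq:ti}
t_i=\Prox_{\hg w_i\ell}(u_i)+o_\PP(1).
\end{equation}

We also need $\bar q_i=a_i^\top(H-D_ia_ia_i^\top)^{-1}a_i$. Call a row $k\ne i$ long if $\chi_k>2$. There are $o_\PP(N)$ long rows. Uniformly over the other rows $k\ne i$,
\[
|a_k^\top d_i|\le\|z\|_\infty+\sqrt{2p}\,\|\hb-\widetilde\beta\|=o_\PP(1).
\]
Define $H_i^-$ and $H_i^+$ like $H_i$, but with weights $0$ and $w_k/4$, respectively, on the long rows. Then
\[
e^{-o_\PP(1)}H_i^-\preceq H-D_ia_ia_i^\top\preceq e^{o_\PP(1)}H_i^+ .
\]
Both $H_i^\pm$ are independent of row $i$. So Lemmas~\ref{lem:forms}(b) and~\ref{lem:trace} give $\bar q_i=\hg+o_\PP(1)$. By the Sherman--Morrison formula, and by expanding $p=\tr(H^{-1}H)$,
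\begin{equation}\label{eq:SM}
\tr V=\sum_i\frac{D_i}{1+D_i\bar q_i},\qquad p=\sum_i\frac{D_i\bar q_i}{1+D_i\bar q_i}+N\lambda\hg .
\end{equation}

\medskip\noindent\textbf{Step 2: concentration and delocalization.}
Put $\mu'=\E\hb$, $\nu=\hb-\mu'$, $\nu^{(i)}=\hb^{(i)}-\mu'$, $\sigma'^2=\E\|\nu\|^2$ and $\theta'=(\mu',\sigma')$. Let $P$ be an orthogonal projection of bounded rank that is independent of row $i$. Then $\E\|PH_i^{-1}a_i\|^2\le C/N^2$, so \eqref{eq:exp} gives $\E\|Pd_i\|^2=o(1/N)$. Also $\E\|d_i\|^4=o(1/N)$, because $N\|d_i\|^4\le C\chi_i\|d_i\|^2$ and $\|d_i\|$ is bounded and tends to zero in probability.

Apply the Efron--Stein inequality to $v^\top\nu$ and to $\|\nu\|^2$, with $P$ the projection on $v$ and on $\nu^{(i)}$, respectively. This yields
\begin{equation}\label{eq:conc}
\sup_{\|v\|\le1}\E(v^\top\nu)^2\to0,\qquad \|\nu\|-\sigma'\pto0 .
\end{equation}

Next let $f(t)=(|t|-2\eps)_+$, and let $P$ project on the coordinates where $|\nu_j^{(i)}|>\eps$. Its rank is at most $C/\eps^2$. If $\|d_i\|\le\eps$, then $f(\nu_j)=f(\nu_j^{(i)})=0$ on all other coordinates. Hence
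\[
\sum_j\Var f(\nu_j)\le\sum_i\big(\E\|Pd_i\|^2+\eps^{-2}\,\E\|d_i\|^4\big)\to0 .
\]
By \eqref{eq:conc}, for large $n$ each $f(\nu_j)$ vanishes with probability at least $1/2$. So $\E f(\nu_j)^2\le2\Var f(\nu_j)$. We conclude that $\|\nu\|_\infty\pto0$.

\medskip\noindent\textbf{Step 3: a law of large numbers.}
For uniformly bounded and uniformly Lipschitz $f_i$, we claim that
\begin{equation}\label{eq:lln}
\frac1N\sum_if_i(a_i^\top b_i,a_i^\top v,u_i)-\E f_I(A^\top b,A^\top v,A^\top\mu'+\sigma'Z)\pto0 .
\end{equation}
For $i\ne k$, let $\hb^{(ik)}$ omit both rows. Then $\E\{a_i^\top(\hb^{(i)}-\hb^{(ik)})\}^2=O(1/N)$, and likewise for $k$. So we may use $\hb^{(ik)}$ in the $i$-th and $k$-th summands, which makes them conditionally independent.

The vector $\hb^{(ik)}-\mu'$ is within $o_\PP(1)$ of $\nu$. By Step 2 and Lemma~\ref{lem:forms}(c), its inner product with $x_i$ is, conditionally on $\hb^{(ik)}$, asymptotically $N(0,\sigma'^2)$ and independent of $(x_i^\top b_i,x_i^\top v,x_i^\top\mu')$. The label $y_i$ depends on $x_i$ only through $x_i^\top b_i$, and multiplying an independent centered normal by $y_i$ leaves it independent with the same law. Thus each conditional mean differs by $o_\PP(1)$ from the corresponding term of the expectation in \eqref{eq:lln}. The second moment of the left side therefore tends to zero.

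By uniform integrability, \eqref{eq:lln} extends to $\psi_i(\gamma,u_i)\,a_i^\top v$ and $\psi_i(\gamma,u_i)\,u_i$. By Lipschitz continuity in $\gamma$, it holds uniformly for bounded $\gamma$, so we may insert $\hg$.

\medskip\noindent\textbf{Step 4: identification.}
Let $\psi,T,D$ be given by \eqref{eq:defs} at $(\theta',\hg)$, with $\E$ acting only on $(A,w,Z)$. Multiply the score equation $N^{-1}\sum_i\widehat\psi_ia_i=\lambda\hb$ by $v$ and by $\hb$. Together with \eqref{eq:ti}--\eqref{eq:lln}, this gives, up to $o_\PP(1)$ errors,
\[
\E[\psi A^\top v]=\lambda v^\top\mu',\qquad \E[\psi T]=\lambda\|\theta'\|^2,\qquad \hg\Big(\lambda+\E\frac D{1+\hg D}\Big)=\phi .
\]
The third relation shows that $\hg\ge c$ w.h.p. Subtract the first, with $v=\mu'$, from the second. This gives $\sigma'\E[\psi Z]+\hg\,\E\psi^2=\lambda\sigma'^2+o_\PP(1)$. By \eqref{eq:der} and the third relation,
\[
\hg^2\,\E\psi^2=\phi\sigma'^2+o_\PP(1),\qquad \E[\psi Z]+\sqrt\phi\,\Ln\psi=\lambda\sigma'+o_\PP(1).
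\]
Since $\partial_\gamma(\gamma\Ln\psi)$ is bounded below, $\hg-\gamma(\theta')\pto0$.

We may now replace $\hg$ by the deterministic $\gamma(\theta')$, and choose $v$ as the direction of the $\mu$-component of $\nabla F_\lambda(\theta')$. This shows that $\nabla F_\lambda(\theta')\to0$. By strong convexity, $\|\theta'-\theta_\lambda\|\to0$, and hence $\hg-\gamma_\lambda\pto0$. Now \eqref{eq:R1}--\eqref{eq:R3} follow from \eqref{eq:ti}--\eqref{eq:lln}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist} parts (2)--(4)}

\textbf{Part (2).} Here $\phi<h\le1/2$. By Propositions~\ref{prop:det}(a) and~\ref{prop:row}, there is $R$, independent of $\lambda$, such that $\|\hb^\lambda\|\le R$ w.h.p. So $\|\nabla L(\hb^\lambda)\|\le N\lambda R$. By Lemma~\ref{lem:geom}(c), $\nabla^2L\succeq cNI$ on the ball of radius $R+2$. For small $\lambda$, therefore, $L$ exceeds $L(\hb^\lambda)$ on the unit sphere around $\hb^\lambda$. Hence w.h.p.\ $\hb$ exists, $\|\hb-\hb^\lambda\|\le C\lambda$ with $C$ independent of $\lambda$, and
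\begin{equation}\label{eq:qg}
L(\beta)-L(\hb)\ge cN\min\{\|\beta-\hb\|^2,1\}\qquad\text{for all }\beta .
\end{equation}

Let $n\to\infty$ and then $\lambda\downarrow0$, using Lemma~\ref{lem:geom}(a), Lemma~\ref{lem:trace} and Proposition~\ref{prop:det}(a). We obtain the following fact for later use: \emph{the quantities \eqref{eq:R1}--\eqref{eq:R3} tend to zero in probability also for $\lambda=0$.} In particular, $\tr V/N-\phi/\gamma\pto0$.

\medskip\noindent\textbf{Part (3).} Let $c$ be the constant in Lemma~\ref{lem:geom}(b). Choose $\lambda$ and $K$ from Proposition~\ref{prop:det}(c) with $\eps=c^2/2$, and put $e_i=(1-a_i^\top\hb^\lambda/K)_+$. These variables are USI, so \eqref{eq:R3} and truncation give $\|e\|<c\sqrt N$ w.h.p.

Suppose no $\beta$ has $\bA\beta>0$. By Gordan's theorem of the alternative, there is a nonzero $u\ge0$ with $\bA^\top u=0$. Then
\[
\|u\|_1=\sum_iu_i\big(1-a_i^\top\hb^\lambda/K\big)\le\|u\|\,\|e\|<c\sqrt N\,\|u\| .
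\]
This contradicts Lemma~\ref{lem:geom}(b), applied to the vector $(y_iu_i)_i$.

\medskip\noindent\textbf{Part (4).} Every minimizer of $L$ has norm at least $\|\hb^\lambda\|=\|\theta_\lambda\|+o_\PP(1)$. Apply Proposition~\ref{prop:det}(b). \qed

\subsection{Proof of Theorem~\ref{thm:main} part (1)}\label{app:col}

Let $\cF$ be generated by the labels and the columns outside $S$. Let $\PP_0$ be the law of the data when $\beta_{0,S}$ and $\beta_{s,S}$ are replaced by zero. Under $\PP_0$, given $\cF$, the entries of $\bA_S$ are independent and satisfy Condition~\ref{c:design}. The constants $\mu,\sigma,\gamma$ always refer to the true model. It suffices to argue along subsequences on which the bounded deterministic quantities below converge.

\medskip\noindent\textbf{Step 1: contiguity.}
Put $t_i^0=a_{i,-S}^\top b_{i,-S}$, $r_i=\rho'(-t_i^0)$ and $e_i=a_{i,S}^\top b_{i,S}$. Under $\PP_0$, we have $\sum_ie_i^2=O_\PP(1)$ and $\max_i|e_i|\pto0$. Taylor expansion and the weak law give
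\[
\Lambda:=\log\frac{d\PP}{d\PP_0}=\sum_i\{\ell(t_i^0)-\ell(t_i^0+e_i)\}
=\sum_ir_ie_i-\frac12\sum_i\ell''(t_i^0)\|b_{i,S}\|^2+o_\PP(1).
\]
Also $\E_0r_i^2=\E_0\ell''(t_i^0)$. So $\sum_ir_i^2\|b_{i,S}\|^2$ and $\sum_i\ell''(t_i^0)\|b_{i,S}\|^2$ converge in probability to the same constant $\varsigma^2$. By Lindeberg's theorem, $\Lambda\rightsquigarrow N(-\varsigma^2/2,\varsigma^2)$. Le Cam's first lemma \citep[Lemma 6.4]{vdV98} shows that $\PP$ and $\PP_0$ are mutually contiguous, so they have the same $o_\PP$ and $O_\PP$ statements. Moreover, $e^\Lambda$ is uniformly integrable under $\PP_0$, since it and its weak limit both have mean one.

\medskip\noindent\textbf{Step 2: expansion.}
Let $\beta^\circ$ minimize $L$ subject to $\beta_S=0$, with $\beta^\circ=0$ if there is no unique minimizer. This vector is $\cF$-measurable. By \eqref{eq:R1} and Lemma~\ref{lem:mu}, $\hb_S\pto0$. By Lemma~\ref{lem:geom}(a), $L(\beta^\circ)\le L(\hb)+CN\|\hb_S\|$ w.h.p. So \eqref{eq:qg} gives $\|\beta^\circ-\hb\|\pto0$.

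Evaluate $\bD$ at $\beta^\circ$, and define the $\cF$-measurable quantities
\begin{gather*}
\psi_i^\circ=-w_i\ell'(a_i^\top\beta^\circ),\qquad H_\circ=\bA_{-S}^\top\bD\bA_{-S},\\
\Omega=H_\circ^{-1}\bA_{-S}^\top\bD,\qquad V_\circ=\bD-\bD\bA_{-S}\Omega .
\end{gather*}
W.h.p.\ $H_\circ\succeq cNI$, and then $\|\Omega\|_{\rm op}^2\le C/N$ and $0\preceq V_\circ\preceq\bD$. The matrix $V_\circ$ differs from $V$ evaluated at $\beta^\circ$ by a matrix of bounded norm and rank at most $|S|$. So Lemma~\ref{lem:trace} gives $\tr V_\circ/N=\phi/\gamma+o_\PP(1)$. Under $\PP_0$, it follows that
\[
N^{-1}\bA_S^\top V_\circ\bA_S=(\phi/\gamma)I+o_\PP(1).
\]
Here the diagonal is handled by Lemma~\ref{lem:forms}(b), and the off-diagonal entries have conditional variance $O(1/N)$.

Since $\bA_{-S}^\top\psi^\circ=0$, the Newton step for $L$ from $\beta^\circ$ is
\begin{equation}\label{eq:ns}
\widetilde\beta_S=(\bA_S^\top V_\circ\bA_S)^{-1}\bA_S^\top\psi^\circ=O_\PP(N^{-1/2}),\qquad
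\widetilde\beta_{-S}=\beta^\circ_{-S}-\Omega\bA_S\widetilde\beta_S .
\end{equation}
The change in fitted values is $z=(I-\bA_{-S}\Omega)\bA_S\widetilde\beta_S$. The $k$-th row of $N^{-1/2}(I-\bA_{-S}\Omega)$ has squared norm at most $C(1+\chi_k)/N$. So Lemma~\ref{lem:forms}(d), applied to each column of $\bA_S$, gives $\|z\|_4\pto0$. By Lemma~\ref{lem:newton} and \eqref{eq:qg},
\begin{equation}\label{eq:col}
L(\widetilde\beta)-L(\hb)\pto0,\qquad \sqrt p\,\|\hb-\widetilde\beta\|\pto0 .
\end{equation}
In particular, $\sqrt p\,\hb_S/\sigma=\Upsilon+o_\PP(1)$, where $\Upsilon=\gamma\,\bA_S^\top\psi^\circ/(\sigma\sqrt p)$.

\medskip\noindent\textbf{Step 3: the conditional limit.}
Under $\PP_0$, given $\cF$, both $\Upsilon$ and $\sum_ir_ie_i$ are linear forms with coefficients $O(p^{-1/2})$. We use \eqref{eq:R3} at $\lambda=0$, Lemma~\ref{lem:geom}(a), \eqref{eq:sys} and \eqref{eq:c}. The conditional covariance matrix of $\Upsilon$, and its conditional covariance with $\sum_ir_ie_i$, are
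\[
\frac{\gamma^2\|\psi^\circ\|^2}{\sigma^2p}\,I=I+o_\PP(1),\qquad
\frac\gamma{\sigma\sqrt p}\sum_i\psi_i^\circ r_ib_{i,S}=\frac{\sqrt p\,\bar\mu_S}\sigma+o_\PP(1).
\]
So the conditional law of $(\Upsilon,\Lambda)$ converges in probability to a Gaussian law. Tilting this law by $e^\Lambda$ shifts the mean of $\Upsilon$ by the limit of $\sqrt p\,\bar\mu_S/\sigma$.

Put $\eta=\sqrt p\,(\hb-\mu)/\sigma$, and recall from Lemma~\ref{lem:mu} that $\sqrt p\,(\mu_S-\bar\mu_S)\to0$. Let $f$ be bounded and continuous, and let $\bar f$ be its mean under $N(0,I_{|S|})$. We have shown that, under $\PP_0$,
\begin{equation}\label{eq:Theta}
\Theta:=\{f(\eta_S)-\bar f\}e^\Lambda\ \text{ is uniformly integrable, and }\ \E_0\big|\E_0[\Theta\mid\cF]\big|\to0 .
\end{equation}
Since $\E f(\eta_S)-\bar f=\E_0\Theta$, part (1) follows. \qed

\subsection{Proof of Theorem~\ref{thm:main} part (2)}

Fix $\eps\in(0,1)$, and put $\widetilde\eta=\eta+\eps\bG$, where $\bG\sim N(0,I_p)$ is independent of the data.

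\medskip\noindent\textbf{Step 1: the noise hides each column.}
Let $\sqrt p\,\beta_j^\sharp=O(1)$, and take $S=\{j\}$ in Section~\ref{app:col}. We claim that, for bounded continuous $f$,
\begin{equation}\label{eq:mask}
\E\big|\E[f(\eta_j)\mid\widetilde\eta_{-j}]-\bar f\big|\to0 .
\end{equation}
We use the second-moment method for Gaussian mixtures \citep{IS03}. Write $\eta_{-j}=\eta^\circ+\Delta$, where $\eta^\circ=\sqrt p\,(\beta^\circ-\mu)_{-j}/\sigma$ is $\cF$-measurable. By \eqref{eq:ns} and \eqref{eq:col}, $\Delta$ is within $o_\PP(1)$ in norm of an $O_\PP(1)$ scalar multiple of $\Omega\bA_j$.

Work under $\PP_0$, and let primes denote copies obtained by redrawing column $j$ independently. W.h.p., the variable $\|\Omega\bA_j\|$ has conditional second moment $\|\Omega\|_F^2\le C$, and $(\Omega\bA_j)^\top\Omega\bA_j'$ has conditional second moment $\|\Omega^\top\Omega\|_F^2\le C/N$. Hence $\|\Delta\|=O_\PP(1)$ and $\Delta^\top\Delta'\pto0$.

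The left side of \eqref{eq:mask} is the supremum of $\E_0[\Theta\,k(\widetilde\eta_{-j})]$ over measurable $|k|\le1$. Put $\bar\Theta=\Theta\,\mathbf 1\{|\Theta|+\|\Delta\|\le K\}$. Shifting the Gaussian vector gives
\[
\E_0[\bar\Theta\,k(\widetilde\eta_{-j})\mid\cF]
=\E_0\Big[k(\eta^\circ+\eps\bG_{-j})\ \E_0\big[\bar\Theta\,e^{\Delta^\top\bG_{-j}/\eps-\|\Delta\|^2/(2\eps^2)}\,\big|\,\cF,\bG\big]\,\Big|\,\cF\Big].
\]
By the Cauchy--Schwarz inequality, its square is at most
\[
\E_0\big[\bar\Theta\bar\Theta'e^{\Delta^\top\Delta'/\eps^2}\mid\cF\big]=\big(\E_0[\bar\Theta\mid\cF]\big)^2+o_\PP(1),
\]
where all terms are bounded for fixed $K$. By \eqref{eq:Theta}, the limit superior of the left side of \eqref{eq:mask} is therefore at most $2\limsup\E_0|\Theta-\bar\Theta|$. This tends to zero as $K\to\infty$.

\medskip\noindent\textbf{Step 2: construction of $\bZ$.}
Let $\Phi$ be the standard normal distribution function, and define
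\[
\Phi_j(t)=\PP(\widetilde\eta_j\le t\mid\widetilde\eta_1,\dots,\widetilde\eta_{j-1})=\E\big[\Phi\big((t-\eta_j)/\eps\big)\mid\widetilde\eta_1,\dots,\widetilde\eta_{j-1}\big].
\]
This function is continuous in $t$. Hence the variables $\bZ_j=\Phi^{-1}(\Phi_j(\widetilde\eta_j))$ are independent $N(0,1)$ \citep{Ros52}.

Suppose $\sqrt p\,\beta_j^\sharp\le K$. By \eqref{eq:mask}, $\Phi_j(t)\pto\Phi(t/\sqrt{1+\eps^2})$ for each $t$, and hence uniformly in $t$. As $\widetilde\eta_j$ is tight,
\[
\eta_j=\sqrt{1+\eps^2}\,\bZ_j-\eps\bG_j+o_\PP(1).
\]
At most $Cp/K^2$ indices have $\sqrt p\,\beta_j^\sharp>K$. Letting $K\to\infty$, we get
\[
\limsup_n\ \frac1p\sum_j\E\min\{|\eta_j-\bZ_j|,1\}\le2\eps .
\]
Now let $\eps=\eps_n$ tend to zero slowly enough that this average tends to zero. Then there is a random set $J$ with $|J|=o_\PP(p)$ and $\max_{j\notin J}|\eta_j-\bZ_j|\pto0$.

By the Cauchy--Schwarz inequality, $\|\bZ_J\|^2\le|J|^{1/2}\|\bZ\|_4^2=o_\PP(p)$. So $\|\eta_{J^c}\|^2/p\pto1$. But $\|\eta\|^2/p\pto1$ by \eqref{eq:R1}, and hence $\|\eta_J\|^2=o_\PP(p)$. Therefore $\|\eta-\bZ\|^2=o_\PP(p)$. \qed

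\subsection{Proof of Theorem~\ref{thm:univ}}

Consider the two-dimensional model with $x=(Z_1,Z_2)$ and $\phi=1/\{\delta(1+m)\}$. In it, group $g$ has probability $\pi_g/(1+m)$, weight $\omega_g$, and coefficient vector $b^g$ defined by $x^\top b^g=G_g$. Within group $g$, the vector $A$ has density $2\rho'(a^\top b^g)$ with respect to $N(0,I_2)$. So the threshold \eqref{eq:h} of this model is $h_\infty=1/\{(1+m)\delta_c\}$, and Section~\ref{app:det} applies to it.

\medskip\noindent\textbf{Part (2).} In this model take $\mu=c_0b^0+c_sb^s$, and change the signs of $A$ and $Z$ in the integrals. Then $W$, $T$ and $\gamma\psi$ become $-\widetilde W$, $-P_g$ and $\widetilde W-P_g$, and the density becomes $2\rho'(-G_g)$. The last two equations of \eqref{eq:sys} become the first two equations of \eqref{eq:lim}. Since $\E[\rho''(G_g)\widetilde W]=0$, the definitions \eqref{eq:c} become the remaining equations of \eqref{eq:lim}.

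Given the third equation of \eqref{eq:sys}, the computation in Lemma~\ref{lem:mu} gives $\E[\psi A]=(\phi/\gamma)(\bar\mu-\mu)$. So the solutions of \eqref{eq:lim} correspond bijectively to those of \eqref{eq:sys} for this model. Apply Theorem~\ref{thm:exist}(1).

\medskip\noindent\textbf{Part (1).} By Condition~\ref{c:signal} and Lindeberg's theorem, $(x_i^\top\beta_0,x_i^\top\beta_s)\rightsquigarrow(G_0,G_s)$. Let $x\sim N(0,I_p)$. For every fixed continuous $f$ of at most linear growth,
\begin{equation}\label{eq:gs}
\big\|\E[x_if(x_i^\top\beta_0,x_i^\top\beta_s)]-\E[xf(x^\top\beta_0,x^\top\beta_s)]\big\|\to0 .
\end{equation}
For smooth compactly supported $f$, this follows from \eqref{eq:stein}, since the error in coordinate $j$ is $o(\beta_j^\sharp)$ uniformly in $j$. The general case follows by approximation, using Bessel's inequality $\|\E[x_iY]\|\le\Ln Y$ and Lemma~\ref{lem:forms}(a).

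In the two-dimensional model, the part of $A$ orthogonal to $b^0$ and $b^s$ is centered and independent of the rest. By Jensen's inequality, the minimum $h_\infty$ is attained at some $t_0b^0+t_sb^s$. Put $v=t_0\beta_0+t_s\beta_s$ and $\mathcal J(\mu)=\E(Z+A^\top\mu)_-^2$. Then $\mathcal J(v)\to h_\infty$.

After integrating out $Z$ and the label, $\nabla\mathcal J(v)$ is an average of vectors of the form appearing in \eqref{eq:gs}. For a Gaussian design, its norm tends to the norm of the gradient at the minimizer of the two-dimensional model, which is zero. So $\nabla\mathcal J(v)\to0$. By convexity,
\[
0\le\mathcal J(v)-h\le\|\nabla\mathcal J(v)\|\,\|v-\mu_\dagger\|\to0 .
\]

\medskip\noindent\textbf{Part (3).} By Lemma~\ref{lem:mu} and Condition~\ref{c:signal}, $\|\mu-\bar\mu\|\to0$. Along any subsequence on which $(c_0,c_s,\sigma,\gamma)$ converges, the definitions \eqref{eq:c} and the last two equations of \eqref{eq:sys} pass to the limit and give \eqref{eq:lim}. By uniqueness, $(c_0,c_s,\sigma,\gamma)\to(c_{0*},c_{s*},\sigma_*,\gamma_*)$. Apply Theorem~\ref{thm:main}. \qed

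\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:emp}]
By the coupling and the Cauchy--Schwarz inequality, replacing $\sqrt p\,(\hb_j-\mu_{*,j})$ by $\sigma_*\bZ_j$ changes the average by $o_\PP(1)$. The new average has variance at most $Cp^{-2}\sum_j(1+p\beta_{0,j}^2)\to0$. Its mean converges, because $t\mapsto\E\Psi(\sigma_*Z,t)$ is continuous with at most quadratic growth and the second moments converge. The indicator is handled by Lipschitz approximation from above and below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
(1) By \eqref{eq:R2} and \eqref{eq:R3} at $\lambda=0$, and by \eqref{eq:sys}, we have $\hg-\gamma\pto0$ and $\widehat\sigma-\sigma\pto0$. The first limit follows from Theorem~\ref{thm:main}. In Section~\ref{app:col} we have $\|z\|=O_\PP(1)$ and $\|z\|_\infty\pto0$. So Taylor expansion and \eqref{eq:col} give
\[
2\{L(\beta^\circ)-L(\hb)\}=\widetilde\beta_S^\top\bA_S^\top V_\circ\bA_S\widetilde\beta_S+o_\PP(1)=p\|\hb_S\|^2/\gamma+o_\PP(1),
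\]
which proves the second limit.

(2) Since $\E a_ia_i^\top=I_p$, the right side of \eqref{eq:U} has variance $O(p/n^2+1/n)$. For $i\le n$, \eqref{eq:gs} gives
\[
\E a_i=\E[x_i\tanh(x_i^\top\beta_0/2)]=k(\kappa_1)\beta_0/\kappa_1+o(1)
\]
in Euclidean norm. So $\widehat\kappa_1\pto\kappa_1$. By Theorem~\ref{thm:univ}, $\|\hb\|^2\pto c_{0*}^2\kappa_1^2+\sigma_*^2$. By \eqref{eq:c} for the two-dimensional model, $c_{0*}>0$. Hence $\widehat\alpha\pto c_{0*}$, and the coverage follows from Slutsky's lemma.
\end{proof}

\end{document}
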